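\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Hist}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\price}{\operatorname{price}}
\newcommand{\LG}{P_{\mathrm{LG}}}
\newtcolorbox{policy}{breakable,colback=white,colframe=black!65,boxrule=0.6pt,arc=0pt}

\title{\textbf{Approximation Guarantees for Stochastic Inventory Routing\\ and Submodular Joint Replenishment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In inventory routing, a supplier replenishes $N$ retailers over $T$ periods and pays for each period's delivery tour, in addition to holding and backlogging costs. In submodular joint replenishment, a submodular function of the ordered items replaces the tour length. Both problems have good approximation algorithms when demands are known. When demands are random, nonstationary and arbitrarily correlated, the best guarantee we know of against the optimal adaptive policy is the factor $O(N)$ obtained by managing each retailer alone.

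\medskip\noindent Given conditional forecasts and a simulator of the demand process, we attain the factor $O(N^\epsilon/\epsilon)$ in polynomial time for every fixed $\epsilon>0$, and the factor $O(\log N)$ in quasi-polynomial time. Neither factor depends on the horizon, the lead times or the cost rates. We also show that without the simulator, single-item forecasts cannot yield a factor better than $\Omega(N^{1/3})$. Our starting point is Segev's recent observation that the conditional holding cost of an inventory unit is a supermartingale. We use it to postpone the purchases of an optimal policy, which reduces the problem to a stochastic covering problem whose total weight is polynomial in $N$ times the optimal cost. A greedy policy with $O(\log N)$ layers of nested simulation then solves this covering problem.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

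A supplier who manages the stock of many retailers must decide every day whom to visit and how much to deliver. A retailer is cheap to serve when a vehicle passes nearby, so it often pays to deliver before a shortage is in sight. Which retailers deserve an early delivery depends on their uncertain demands, and also on the tours that will be driven later, once more is known. The same difficulty arises whenever items share the fixed cost of an order.

The stochastic form of this problem has been studied since the work of \citet{fz1984}, largely through heuristics and approximate dynamic programming \citep{adelman2004,kns2004}. We refer to \citet{ccl2014} for a survey, and discuss only worst-case guarantees.

\paragraph{Guarantees under general demand.} For a single item, \citet{lprs2007} showed that a constant factor can be attained under arbitrary correlations and forecast updates, and \citet{ls2013} obtained the factor $3$ in the presence of a setup cost. Recently, \citet{segev2026} improved the factor without setup costs from $2$ to $e/(e-1)$. He views each unit as a stopping problem whose stopping price is a supermartingale, and runs the accumulated clock of \citet{mt2023} on all units at once. These results give no way to choose a set of items to replenish together. Running a single-item policy for each retailer can lose a factor of order $N$.

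\paragraph{Informal contributions.} We give what are, to our knowledge, the first sublinear guarantees for stochastic inventory routing and submodular joint replenishment in this general information setting. The factor is $O(N^\epsilon/\epsilon)$ in polynomial time and $O(\log N)$ in quasi-polynomial time. We do not obtain a polylogarithmic factor in polynomial time.

\paragraph{Outline.} Section~\ref{subsec:model} defines the model, Section~\ref{subsec:related} reviews earlier work, and Section~\ref{subsec:results} states our results and the ideas behind them.

\subsection{Model formulation}\label{subsec:model}

\paragraph{Demand and observations.} There are $N\geq2$ items, which are retailers in the routing interpretation, and $T$ periods. Item $i$ has integer demand $D_{i,t}\geq0$ in period $t$. We write $D_{i,[t]}=\sum_{s\leq t}D_{i,s}$ and assume that $D_{i,[T]}\leq M$ for a known integer $M\geq1$. The history $\Hist_t$ is generated by all demands before period $t$ and all external signals received by the start of period $t$. Demands and signals are unaffected by our decisions. Their joint law is otherwise arbitrary.

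\paragraph{Policies and costs.} At the start of period $t$, a policy $P$ chooses integer quantities $Q_{i,t}\geq0$ based on $\Hist_t$ and on an independent random seed. An order of item $i$ arrives after a fixed lead time $L_i\geq0$, and unmet demand is backlogged. The system starts empty, so the net inventory at the end of period $t$ is $I_{i,t}=Q_{i,[t-L_i]}-D_{i,[t]}$, where $Q_{i,[s]}$ is the quantity ordered through period $s$. With $S_t=\{i:Q_{i,t}>0\}$, the total cost is
\[
F(P)=\sum_{t\in[T]}\Big(f(S_t)+\sum_{i\in[N]}\big(c_iQ_{i,t}+h_{i,t}[I_{i,t}]^++p_{i,t}[-I_{i,t}]^+\big)\Big).
\]
The rates $c_i,h_{i,t},p_{i,t}$ are nonnegative and deterministic. The setup function $f$ is monotone and subadditive, with $f(\emptyset)=0$ and known values $K_i=f(\{i\})>0$.

\paragraph{The fully adaptive benchmark.} We compete against $\opt=\inf_P\E[F(P)]$, where $P$ ranges over all policies, with no limit on computation. Truncating cumulative orders at $M$ never increases cost. It therefore suffices to compare against deterministic policies with $Q_{i,[T]}\leq M$.

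\paragraph{Access to the setup function.} A \emph{$\gamma$-pricing oracle}, where $\gamma\geq1$, receives prizes $\pi\in\mathbb R_+^N$. It either returns a set $S$ and a delivery plan for $S$ whose cost $\kappa$ satisfies $f(S)\leq\kappa<\pi(S)$, or certifies that $\pi(S)\leq\gamma f(S)$ for all $S$. Our bounds charge the policy for the plans it actually outputs. Appendix~\ref{app:oracles} gives polynomial-time oracles for three problems:
\begin{itemize}
\item \emph{Inventory routing} ($\gamma=4$): $f(S)$ is the length of a shortest tour through $S$ and a depot in a given metric.
\item \emph{Submodular joint replenishment} ($\gamma=1$): $f$ is submodular and given by a value oracle.
\item \emph{Multi-supplier replenishment} ($\gamma=1$): supplier $j$ charges $a_j$ when used, plus $a_{ij}\in[0,\infty]$ for each item $i$ that it supplies, and $f(S)$ is the cheapest way to source $S$.
\end{itemize}

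\paragraph{Access to the demand process.} Both of the following oracles accept any history, observed or simulated. The \emph{forecast oracle} returns $\E[[D_{i,[s]}-q]^+\mid\Hist_t]$ for a given item $i$, period $s$ and integer $q$. The \emph{simulator} returns an independent sample of the remaining demands and signals, conditional on $\Hist_t$. Oracle calls and exact arithmetic operations count as single steps.

\subsection{Directly related work and motivating questions}\label{subsec:related}

\paragraph{Deterministic demand.} \citet{cels2016} obtained a factor of $O(\log(NT))$ for submodular joint replenishment, and constant factors for several special cases. \citet{ns2016} gave a common treatment of this problem and inventory routing, and \citet{bo2020} reached $O(\log\log\min\{N,T\})$ for both. See \citet{lpz2026} for recent work on decomposable costs. These algorithms are given all demands in advance.

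\paragraph{Online and stationary models.} Network design with delay has logarithmic competitive ratios when a request reveals its future delay costs on arrival \citep{at2020}. When it does not, even two-level joint replenishment has a lower bound of $\Omega(\sqrt N)$ against the offline optimum \citep{lux2023}. For demands that are i.i.d.\ over time, \citet{hu2026} proves constant factors for one-warehouse multi-retailer systems under conditions on the costs. His model has pooled warehouse stock and a separate setup cost for each location, so neither his result nor ours implies the other.

\paragraph{Multistage stochastic optimization.} The sampling method of \citet{ss2012} applies to covering problems with a constant number of stages, whereas we have $T$ stages. For optimal stopping, \citet{cg2018} use nested simulation whose depth depends on the desired accuracy and not on the horizon. Our policy shares this feature. Its layers follow the greedy algorithm for set cover \citep{chvatal1979}, with sets grouped by cost-effectiveness as in the parallel version of \citet{brs1994}. The resulting tradeoff between time and approximation resembles that of \citet{charikar1999} for directed Steiner trees.

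\paragraph{Motivating questions.} This literature suggests three questions:
\begin{itemize}
\item \emph{Performance guarantees}: Can a sublinear factor be attained for routing and submodular costs under general demand?
\item \emph{Long horizons}: Can the factor and the depth of simulation be independent of $T$?
\item \emph{Information}: Do the single-item forecasts used by cost-balancing policies suffice?
\end{itemize}

\subsection{Main contributions and technical ideas}\label{subsec:results}

Our layered greedy policy $\LG$ answers the first two questions affirmatively.

\begin{theorem}\label{thm:main}
Suppose that $f$ has a $\gamma$-pricing oracle. Let $k\geq1$ be an integer, and let $\lambda=\lceil(3N^5)^{1/k}\rceil$. With $k$ layers, the policy $\LG$ satisfies
\[
\E[F(\LG)]\leq45\gamma k\lambda\cdot\opt,
\]
and uses $(NT)^{O(k)}\log(2M)$ oracle calls and arithmetic operations.
\end{theorem}

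For the three problems above, $k=\lceil5/\epsilon\rceil$ gives the factor $O(N^\epsilon/\epsilon)$ in time $(NT)^{O(1/\epsilon)}\log(2M)$, for any $\epsilon\in(0,1]$. The choice $k=\lceil\log_2(3N^5)\rceil$ gives $O(\log N)$ in time $(NT)^{O(\log N)}\log(2M)$.

The logarithmic factor is best possible for the class covered by the theorem. Indeed, multi-supplier replenishment with $T=1$ and unit demands contains set cover. By the NP-hardness of approximating set cover within $(1-\epsilon)\ln N$ \citep{ds2014}, a quasi-polynomial policy that names its suppliers cannot attain $o(\log N)$, unless NP has randomized quasi-polynomial algorithms.

The third question has a negative answer. Call a policy \emph{forecast-based} if it learns about the demand process only from its observations and from forecast queries at observed histories.

\begin{theorem}\label{thm:lower}
Every forecast-based policy, regardless of its running time, has approximation factor $\Omega(N^{1/3})$ for inventory routing and for submodular joint replenishment.
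\end{theorem}

\paragraph{Main idea 1: Postponing a purchase does not raise its expected price.} Section~\ref{sec:accounting} recalls the unitwise accounting of \citet{segev2026}. Since prices are supermartingales, a unit that some policy has acquired can be acquired later, at once or in installments, for no larger an expected price. We apply this fact both to an optimal policy and to a simple reference policy.

\paragraph{Main idea 2: A covering problem of small total weight.} In Section~\ref{sec:reduction}, the reference policy identifies review periods, whose expected number is at most $N$ times the optimal cost after scaling. We postpone the advance purchases of an optimal policy to these periods and round them to a short menu. The menus divide supply into few batches, and the backlog cost of each batch can be capped. The result is a covering problem whose expected total weight is $O(N^5)$ times the optimal cost, whatever the horizon.

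\paragraph{Main idea 3: Greedy covering in chronological order.} In Section~\ref{sec:policy}, each layer makes all purchases that meet its cost-effectiveness threshold, in order of time. A layer must anticipate the future purchases of earlier layers, but not its own. The depth of simulation thus equals the number of thresholds, and the weight bound shows that $O(\log N)$ thresholds suffice.

\paragraph{Model extensions.} Appendix~\ref{app:extensions} incorporates vehicle capacities with split deliveries, as well as storage limits at the retailers.

\section{Marginal Cost Accounting and Late Acquisitions}\label{sec:accounting}

Section~\ref{subsec:labels} expresses costs through unit labels, and Section~\ref{subsec:clock} proves the clock inequalities that we use throughout. Both adapt arguments of \citet{segev2026}, which rest on the marginal accounting of \citet{lprs2007}. Section~\ref{subsec:classes} reduces the problem to items with comparable setup costs.

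\subsection{Labels and charges}\label{subsec:labels}

Each item has labels $u\in[M]$, and $(q,q']$ denotes the labels $q+1,\ldots,q'$. For $t\in[T]$, the \emph{price} and the \emph{waiting charge} of label $u$ of item $i$ are
\[
\alpha_t(i,u)=c_i+\sum_{s=t+L_i}^{T}h_{i,s}\Pr[D_{i,[s]}<u\mid\Hist_t],
\qquad
\beta_t(i,u)=p_{i,t+L_i}\Pr[D_{i,[t+L_i]}\geq u\mid\Hist_t].
\]
We set $\beta_t(i,u)=0$ when $t+L_i>T$, and $\alpha_{T+1}(i,u)=0$. We omit $i$ when it is clear, and write $\alpha_t(A)$ and $\beta_t(A)$ for sums over a set $A$ of labels. For an interval $A$, these sums take $O(T)$ forecast queries, because $\sum_{u\in(q,q']}\ind\{D\geq u\}=[D-q]^+-[D-q']^+$ for every integer $D$.

Let $\G_t$ be generated by $\Hist_t$ and by all random seeds used through period $t$. The seeds are independent of demands and signals, so conditioning on $\G_t$ instead of $\Hist_t$ leaves the above probabilities unchanged.

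A \emph{label policy} acquires each label at a $(\G_t)$-stopping time $\sigma(i,u)\in[T+1]$, where $T+1$ means never. In each period, it orders one unit for every label that it acquires. The acquired labels need not form a prefix. Its \emph{charge} is
\[
\C=\sum_{t\in[T]}f(S_t)+\sum_{i,u}\Big(\alpha_{\sigma(i,u)}(i,u)+\sum_{t<\sigma(i,u)}\beta_t(i,u)\Big).
\]
An ordinary policy is a label policy that acquires the prefix $(0,Q_{i,[t]}]$ by period $t$. Let $F_0=\E[\sum_i\sum_{t\leq\min\{L_i,T\}}p_{i,t}D_{i,[t]}]$ be the expected backlog cost incurred before any order can arrive.

\begin{lemma}\label{lem:account}
Every label policy satisfies $\E[F]\leq F_0+\E[\C]$, with equality if its acquired labels always form prefixes.
\end{lemma}
\begin{proof}
Let $Z$ be the set of labels of item $i$ acquired by period $s-L_i$, and let $D=D_{i,[s]}$. Then
\[
[|Z|-D]^+\leq|\{u\in Z:u>D\}|
\qquad\text{and}\qquad
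[D-|Z|]^+\leq|\{u\notin Z:u\leq D\}|,
\]
with equality when $Z$ is a prefix. After the first $L_i$ periods, we may therefore assign two kinds of cost to label $u$. If $\sigma(i,u)=t\leq T$, it pays $c_i+\sum_{s\geq t+L_i}h_{i,s}\ind\{D_{i,[s]}<u\}$. For each $t<\sigma(i,u)$ with $t+L_i\leq T$, it pays $p_{i,t+L_i}\ind\{D_{i,[t+L_i]}\geq u\}$. The events $\{\sigma(i,u)=t\}$ and $\{\sigma(i,u)>t\}$ belong to $\G_t$. Conditioning on $\G_t$ turns these two costs into $\alpha_t(i,u)$ and $\beta_t(i,u)$.
\end{proof}

\subsection{The clock inequalities}\label{subsec:clock}

For each label, $(\alpha_t)_{t\in[T+1]}$ is a bounded nonnegative supermartingale with respect to $(\G_t)$. Indeed, by the tower property, $\E[\alpha_{t+1}\mid\G_t]$ is obtained from $\alpha_t$ by deleting nonnegative terms. In the next lemma, $\delta_t$ is the fraction of the label that is paid for in period $t$.

\begin{lemma}\label{lem:clock}
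Fix a label, and let $\delta_1,\ldots,\delta_T\geq0$ be $(\G_t)$-adapted with $\sum_t\delta_t\leq1$.
\begin{enumerate}
\item[(i)] For every stopping time $\sigma$ with values in $[T+1]$, we have $\E[\sum_{t\geq\sigma}\delta_t\alpha_t]\leq\E[\alpha_\sigma]$.
\item[(ii)] Let $\tau$ be the first period with $\sum_{t\leq\tau}\delta_t=1$, or $T+1$ if there is none. Then $\E[\alpha_\tau]\leq\E[\sum_t\delta_t\alpha_t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), consider the potential $\Phi_t=(1-\sum_{s<t}\delta_s)\alpha_t$. The coefficient of $\alpha_{t+1}$ in $\Phi_{t+1}$ is nonnegative and $\G_t$-measurable, so $\E[\Phi_{t+1}\mid\G_t]\leq\Phi_t-\delta_t\alpha_t$. Multiply by $\ind\{\sigma\leq t\}$, take expectations, and sum over $t\in[T]$. Since $\Phi_{T+1}=0$, this gives $\E[\sum_{t\geq\sigma}\delta_t\alpha_t]\leq\E[\Phi_\sigma]\leq\E[\alpha_\sigma]$.

For (ii), we have $\alpha_\tau=\sum_t\delta_t\alpha_\tau$, because $\alpha_{T+1}=0$. As $\delta_t>0$ implies $\tau\geq t$, optional stopping gives $\E[\delta_t\alpha_\tau]\leq\E[\delta_t\alpha_t]$ for each $t$.
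\end{proof}

\subsection{Separating the scales of setup costs}\label{subsec:classes}

For each integer $\ell$, let $\mathcal N_\ell=\{i:N^\ell\leq K_i<N^{\ell+1}\}$. Every set $S$ of items satisfies
\begin{equation}\label{eq:classes}
\sum_\ell f(S\cap\mathcal N_\ell)\leq3f(S).
\end{equation}
To see this, let $\mathcal N_\ell$ be the highest class that meets $S$. By monotonicity, the classes $\ell$ and $\ell-1$ contribute at most $f(S)$ each. By subadditivity, all lower classes together contribute at most $N\cdot N^{\ell-1}\leq f(S)$.

Our policy treats each class separately. Until the end of Section~\ref{subsec:analysis}, we fix one class and divide all costs by $N^\ell$, so that
\[
1\leq K_i<N\quad\text{for every item in the class}.
\]
The symbol $N$ keeps its original value, and we let $\eta=1/N$.

For the analysis, we also fix a deterministic prefix policy $P^*$ for this class. Let $q^*_{i,t}$ be its cumulative order quantities and $S^*_t$ its order sets. Its charge consists of setups $F^*$, prices $H^*$ and waiting charges $W^*$. We write
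\[
V=\E[F^*+H^*+W^*].
\]
Every nonempty order costs at least $1$ and contains at most $N$ items, so
\begin{equation}\label{eq:eta}
\eta\sum_t|S^*_t|\leq F^*.
\end{equation}

\section{The Covering Reduction}\label{sec:reduction}

Section~\ref{subsec:reference} defines the reference policy. Section~\ref{subsec:covering} builds a covering problem from it and states the reduction, whose proof occupies Sections~\ref{subsec:proofa}--\ref{subsec:proofc}.

\subsection{The reference policy}\label{subsec:reference}

The reference policy treats each item as if its setup cost were $\eta$. It is a clock-based version of the cost-balancing policy of \citet{ls2013}. It is computed alongside our policy, but its orders are never placed.

For each item, it keeps a real position $x\in[0,M]$ and a counter $y$, both initially $0$. It has acquired the labels $(0,\lfloor x\rfloor]$, and the fractional part of $x$ is the accumulated clock of the next label. Let $b_t(q)=\beta_t((q,M])$ be the waiting charge at position $q$. Let $\Lambda_t(x,x')=\int_x^{x'}\alpha_t(\lceil z\rceil)\,dz$ be the price of advancing from $x$ to $x'$, with $\Lambda_t(x,x')=0$ when $x'\leq x$.

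\begin{policy}
\textbf{The reference step for one item in period $t$}

\smallskip If $y+b_t(\lfloor x\rfloor)<\eta$, add $b_t(\lfloor x\rfloor)$ to $y$. Otherwise, make a \emph{deposit} of
\[
\varphi=\max\Big\{\eta,\ \min_{q\in\{0,\ldots,M\}}\max\{\Lambda_t(x,q),b_t(q)\}\Big\},
\]
move $x$ to the largest $x'\leq M$ with $\Lambda_t(x,x')\leq\varphi$, and reset $y$ to $0$.
\end{policy}

Let $r_{i,t}$ be the value of $\lfloor x\rfloor$ for item $i$ after this step, with $r_{i,0}=0$. A period in which some item of the class makes a deposit is a \emph{review period}, and $B$ is the number of review periods. Reference positions change only in review periods.

\subsection{The covering problem and main finding}\label{subsec:covering}

\paragraph{Packages.} From the first review period on, the following sets of labels of item $i$ are available for purchase in period $t$.
\begin{itemize}
\item The \emph{catch-up package} is $(0,r_{i,t}]$, and its price is $0$.
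\item If $t$ is a review period, there are also \emph{advance packages}. These are consecutive intervals that start just above $r_{i,t}$. Each is the longest interval $A$ with $\alpha_t(A)\leq\eta$, or a single label if the next label alone costs more than $\eta$. We stop after $2N^2$ intervals or upon reaching $M$. The price of an advance package $A$ is $\alpha_t(A)$.
\end{itemize}
The packages of one period are disjoint, and there are at most $N(2N^2+1)\leq3N^3$ of them. In a review period, let $v_{i,t}$ be the right endpoint of the last package of item $i$. Any two consecutive advance packages together cost more than $\eta$, so
\begin{equation}\label{eq:top}
v_{i,t}<M\quad\Longrightarrow\quad\alpha_t((r_{i,t},v_{i,t}])>N^2\eta=N.
\end{equation}

\paragraph{Batches.} Whenever $r_{i,t}>r_{i,t-1}$, we cut the interval $(r_{i,t-1},r_{i,t}]$ at the right endpoints of all earlier advance packages of item $i$. The pieces are the \emph{batches released} in period $t$. Advance packages of period $t$ or later lie above these batches, and every catch-up package is a union of batches. Hence each batch is either contained in or disjoint from each package of any period.

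\paragraph{Elements and weights.} A batch $\Gamma$ released in period $t$ gives rise to an \emph{element} $(\Gamma,s)$ for every $s\in\{t,\ldots,T\}$. Its weight is $w_s(\Gamma)=Y_s(\Gamma)-Y_{s-1}(\Gamma)$, where
\[
Y_s(\Gamma)=\min\Big\{N,\ \sum_{s'=t}^s\beta_{s'}(\Gamma)\Big\}
\]
and $Y_{t-1}(\Gamma)=0$. Thus $w_s(\Gamma)\leq\beta_s(\Gamma)$, and the elements of one batch have total weight at most $N$. All objects defined so far depend only on demands and signals.

\paragraph{Covering policies.} A \emph{covering policy} buys a $\G_t$-measurable family of available packages in each period $t$. Its \emph{cost} in that period is the total price of these packages plus $f(S)$, where $S$ is the set of items involved. The element $(\Gamma,s)$ is \emph{covered} if a package containing $\Gamma$ is bought by period $s$.

\begin{theorem}\label{thm:reduction}
The covering problem has the following properties.
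\begin{enumerate}
\item[(a)] The total weight of all elements is at most $3N^4B$, and $\E[B]\leq NV$.
\item[(b)] Some $(\Hist_t)$-adapted covering policy has expected cost at most $4V$ and expected uncovered weight at most $V$.
\item[(c)] A covering policy with cost $C$ and uncovered weight $R$ can be turned online into a label policy with expected charge at most $\E[C+2R]+4V$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:reduction}(a): Bounding the total weight}\label{subsec:proofa}

\begin{lemma}\label{lem:reference}
The expected sum of all deposits is at most $V$. The expected sum of the prices and waiting charges of the reference policy is at most $4V$.
\end{lemma}
\begin{proof}
Fix an item. Let $\delta_t(u)$ be the length of the part of $[u-1,u]$ that $x$ traverses in period $t$. Consider a deposit $\varphi$ in period $t$ that moves $x$ to $x'$, and write $q^*=q^*_{i,t}$. One of four cases applies.
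\begin{enumerate}
\item \emph{$\varphi\leq\Lambda_t(x,q^*)$.} If $x'<q^*$, then $\Lambda_t(x,x')=\varphi$ by continuity and the maximality of $x'$. So, whether or not $x'<q^*$, we have $\varphi\leq\sum_{u\leq q^*}\delta_t(u)\alpha_t(u)$.
\item \emph{$\varphi>\Lambda_t(x,q^*)$ and $\varphi>\eta$.} Taking $q=q^*$ in the definition of $\varphi$ gives $\varphi\leq b_t(q^*)$, which is the waiting charge of $P^*$ in period $t$.
\item \emph{$\varphi=\eta$ and $x\geq q^*$.} In every period after the previous deposit, up to and including $t$, the position of $P^*$ was at most $\lfloor x\rfloor$. Its waiting charges in these periods total at least $y+b_t(\lfloor x\rfloor)\geq\eta=\varphi$.
\item \emph{$\varphi=\eta>\Lambda_t(x,q^*)$ and $x<q^*$.} Here $x'\geq q^*$. The policy $P^*$ must have ordered the item before the first such deposit, and must order it again before each further one, where ``before'' includes the same period.
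\end{enumerate}
Now sum over all deposits and items. The condition $u\leq q^*_{i,t}$ says that $P^*$ has acquired $u$ by period $t$. By Lemma~\ref{lem:clock}(i), deposits of the first kind therefore total at most $\E[H^*]$ in expectation. Deposits of the second and third kinds use disjoint periods for each item, so they total at most $W^*$. Deposits of the fourth kind total at most $\eta\sum_t|S^*_t|\leq F^*$ by \eqref{eq:eta}. This proves the first claim.

Since $\sum_u\delta_t(u)\alpha_t(u)=\Lambda_t(x,x')\leq\varphi$, Lemma~\ref{lem:clock}(ii) bounds the expected prices of the reference policy by its expected deposits.

It remains to bound its waiting charges. In the period of a deposit $\varphi$, the new position is at least the minimizing $q$, so the waiting charge is at most $\varphi$. The charges between this deposit and the preceding one total less than $\eta\leq\varphi$. This leaves the final counter value $y<\eta$ of each item. If $P^*$ never orders the item, then its waiting charges for the item are at least $y$. Otherwise, we charge $y$ to one of its orders. By \eqref{eq:eta}, the final counters total at most $W^*+F^*$. The expected sum of prices and waiting charges is thus at most $V+2V+V$.
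\end{proof}

Every review period has a deposit of at least $\eta$, so $\E[B]\leq V/\eta=NV$. Every batch ends at a reference position or at the right endpoint of an advance package. Each review period creates at most $2N^2+1$ such points per item, so there are at most $3N^3B$ batches. Each has weight at most $N$, which proves (a).

\subsection{Proof of Theorem~\ref{thm:reduction}(b): Postponing the benchmark}\label{subsec:proofb}

\paragraph{Construction.} We define a covering policy that follows $P^*$. The labels of item $i$ that it has bought always form a prefix $(0,z_i]$. It buys nothing before the first review period. From then on, it acts as follows.
\begin{itemize}
\item If $t$ is not a review period, it buys the catch-up packages of the items in $S^*_t$.
\item If $t$ is a review period, it makes a \emph{replay visit} to each item that $P^*$ has ordered after the previous review period (or since the start, if there is none), up to and including $t$. It makes a \emph{refill visit} to each other item with $z_i<\min\{q^*_{i,t},r_{i,t}\}$. In either kind of visit, it buys the catch-up package and all advance packages that meet $(z_i,q^*_{i,t}]$.
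\end{itemize}
After a visit, $z_i\geq\max\{r_{i,t},\min\{q^*_{i,t},v_{i,t}\}\}$. We call the visit \emph{truncated} if $v_{i,t}<q^*_{i,t}$. Let $U$ be the total number of refill visits.

\paragraph{Uncovered weight.} At the end of every period, $z_i\geq\min\{q^*_{i,t},r_{i,t}\}$. In a review period, this follows from the rule for visits. In any other period, $r_{i,t}$ is unchanged, and if $q^*_{i,t}$ increases then either $r_{i,t}=0$ or the catch-up package is bought. Hence, if $(\Gamma,s)$ is uncovered, $P^*$ has acquired no label of $\Gamma$ by period $s$. Since $w_s(\Gamma)\leq\beta_s(\Gamma)$, the uncovered weight is at most $W^*$.

\paragraph{Setup costs.} Each order of $P^*$ is imitated at most once in its own period and at most once in the next review period. Each refill visit adds at most $K_i<N$. By subadditivity, the setup costs total at most $2F^*+NU$.

\paragraph{Package prices.} Among the advance packages bought in a visit, only the first and last can fail to lie in $(z_i,q^*_{i,t}]$. Such a package has at least two labels, so it costs at most $\eta$. The labels of the remaining packages are bought for the first time, and $P^*$ has already acquired them. By Lemma~\ref{lem:clock}(i), with $\delta_t$ indicating such a purchase, their expected price is at most $\E[H^*]$. There are at most $\sum_t|S^*_t|$ replay visits. By \eqref{eq:eta} and $2\eta\leq1$, the expected total price is at most $\E[H^*+2F^*+U]$.

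\paragraph{The number of refill visits.} We claim that $N\cdot\E[U]\leq\E[H^*]$. Fix an item. Going through its truncated visits in order of time, \emph{mark} the visit in period $s$ if $r_{i,s}\geq v_{i,s'}$ for every previously marked period $s'$. This rule is adapted, and the intervals $(r_{i,s},v_{i,s}]$ of marked visits are disjoint. By \eqref{eq:top}, each of them costs more than $N$ in period $s$, and $P^*$ has acquired all its labels by then. Applying Lemma~\ref{lem:clock}(i) to each label, we see that $N$ times the expected number of marked visits, over all items, is at most $\E[H^*]$.

It remains to show that marked visits are at least as numerous as refill visits. Let $t_1<t_2<\cdots$ be the periods of the item's refill visits, and let $t_0=1$. Consider the refill visit in period $t_a$. Since $q^*_{i,t_a}>0$, the item had an earlier replay visit. Let $s$ be the period of its last visit before $t_a$, so that $t_{a-1}\leq s<t_a$. An order of this item by $P^*$ in $(s,t_a]$ would have caused a replay visit in $(s,t_a]$, so $q^*_{i,s}=q^*_{i,t_a}$. As $z_i$ is still below this value, the visit in period $s$ was truncated.

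Thus $[t_{a-1},t_a)$ contains a truncated visit, and we claim that the first one is marked. This is clear for $a=1$. For $a>1$, just before the refill visit in period $t_{a-1}$ we have $r_{i,t_{a-1}}>z_i$, and $z_i\geq v_{i,s'}$ for all earlier truncated visits $s'$. Since reference positions never decrease, the marking condition holds. This proves the claim.

\paragraph{Concluding the proof.} The expected cost is at most $\E[4F^*+H^*+(N+1)U]\leq\E[4F^*+3H^*]\leq4V$, which proves (b).

\subsection{Proof of Theorem~\ref{thm:reduction}(c): From coverage to orders}\label{subsec:proofc}

In period $t$, the label policy first acquires all new labels in the packages that the covering policy buys. Then, for each item with an unacquired batch $\Gamma$ such that $Y_t(\Gamma)=N$, it places an \emph{emergency order} that acquires the item's catch-up package. The covering policy ignores emergency orders. Every batch is at all times either wholly acquired or not acquired at all.

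\paragraph{Setup costs.} A batch causes at most one emergency order, of cost $K_i<N$. If it does so in period $t$, its elements through period $t$ are uncovered and weigh $N$. Emergency setups therefore total at most $R$. All other setups are included in $C$.

\paragraph{Waiting charges.} Consider a label $u$ that is still unacquired at the end of period $t$. If $u>r_{i,t}$, the reference policy pays the same waiting charge. Otherwise, $u$ lies in a released batch $\Gamma$ with $Y_t(\Gamma)<N$. Then $\beta_t(\Gamma)=w_t(\Gamma)$, and the element $(\Gamma,t)$ is uncovered. Charges of this second kind total at most $R$.

\paragraph{Prices.} Suppose that $u$ is acquired in period $t$. If $u>r_{i,t}$, it belongs to an advance package bought in period $t$, and $\alpha_t(u)$ is included in $C$. Otherwise, the reference policy has acquired $u$ by period $t$. By Lemma~\ref{lem:clock}(i), prices of this second kind total at most those of the reference policy in expectation. Lemma~\ref{lem:reference} now completes the proof of (c).

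\section{The Layered Greedy Policy}\label{sec:policy}

Section~\ref{subsec:description} describes our covering policy, and Section~\ref{subsec:analysis} proves Theorem~\ref{thm:main}. Section~\ref{subsec:lower} proves Theorem~\ref{thm:lower}.

\subsection{Policy description}\label{subsec:description}

The policy consists of layers $1,\ldots,k$, each of which is a covering policy. Let $\theta_j=\lambda^{k-j}$, so that $\theta_0\geq3N^5$ and $\theta_k=1$. Layer $j$ uses the threshold $\theta_j$. It ignores all later layers and all emergency orders.

\paragraph{Gains.} Let $A$ be a package available in period $t$. Its \emph{gain} $X_{j,t}(A)$ for layer $j$ is the total weight of the elements $(\Gamma,s)$ with $\Gamma\subseteq A$ and $s\geq t$ that are covered
\begin{itemize}
\item neither by layers $1,\ldots,j-1$, counting their purchases over the whole horizon,
\item nor by the purchases of layer $j$ before period $t$.
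\end{itemize}
The gain is not known in period $t$, but it can be sampled. We draw a future from the simulator. Along this future, we continue the reference policy and layers $1,\ldots,j-1$ from their current states, with fresh seeds. One such run samples the gains of all available packages. Let $m=(9N^8T^2)^2$.

\begin{policy}
\textbf{The layered greedy policy $\LG$, for one class in period $t$}
\begin{enumerate}
\item \textbf{Reference.} Perform the reference step for every item, and form the new batches and packages. If there has been no review period so far, order nothing and skip the remaining steps.
\item \textbf{Layers.} For $j=1,\ldots,k$:
\begin{enumerate}
\item \emph{Estimate gains.} For each available package $A$, let $\hat g_{j,t}(A)$ be its average gain over $m$ independent runs.
\item \emph{Set prizes.} For each item $i$ of the class, let $\pi_i=\sum_A[\hat g_{j,t}(A)-\theta_j\price(A)]^+$, summing over the packages of $i$. All other items have prize $0$.
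\item \emph{Select items.} Call the pricing oracle on $\pi/\theta_j$. If it returns a set, adopt its plan, select the items of this set that have positive prizes, set their prizes to $0$, and repeat. Stop when it returns a certificate.
\item \emph{Buy.} For each selected item, buy all packages $A$ with $\hat g_{j,t}(A)>\theta_j\price(A)$.
\end{enumerate}
\item \textbf{Orders.} Turn the purchases of all layers into orders as in Section~\ref{subsec:proofc}, including emergency orders.
\end{enumerate}
\end{policy}

\subsection{Performance analysis}\label{subsec:analysis}

Let $\mathcal A_{j,t}$ be the family of packages that layer $j$ buys in period $t$. Let $C_j$ be the total cost of its adopted plans and its packages. Let $R_j$ be the weight left uncovered by layers $1,\ldots,j$, so that $R_0$ is the total weight. We define
\[
g_{j,t}(A)=\E[X_{j,t}(A)\mid\G_t]
\qquad\text{and}\qquad
\mathcal E_j=\sum_t\sum_A|\hat g_{j,t}(A)-g_{j,t}(A)|,
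\]
where the inner sum is over the packages available in period $t$.

\begin{lemma}\label{lem:error}
$\E[\mathcal E_j]\leq V$ for every layer $j$.
\end{lemma}
\begin{proof}
Condition on $\Hist_t$ and on all seeds used before layer $j$ acts in period $t$. The $m$ sampled gains of a package and its actual gain are then independent and identically distributed. The actual gain is also independent of the remaining seeds of period $t$, so the common mean is $g_{j,t}(A)$. By Theorem~\ref{thm:reduction}(a), gains lie in $[0,3N^4T]$. The expected absolute error of one estimate is therefore at most $3N^4T/\sqrt m$. Each period has at most $3N^3$ packages, and it has none unless a review period has occurred. Since $\Pr[B\geq1]\leq\E[B]\leq NV$,
\[
\E[\mathcal E_j]\leq T\cdot NV\cdot3N^3\cdot\frac{3N^4T}{\sqrt m}=V.\qedhere
\]
\end{proof}

The next two lemmas bound the weight that a layer leaves and the cost that it incurs.

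\begin{lemma}\label{lem:residual}
$\E[R_j]\leq6\gamma\theta_jV$ for $j=0,\ldots,k$.
\end{lemma}
\begin{proof}
For $j=0$, Theorem~\ref{thm:reduction}(a) gives $\E[R_0]\leq3N^5V\leq\theta_0V$. Now let $j\geq1$, and consider the covering policy of Theorem~\ref{thm:reduction}(b). Let $\mathcal A^\circ_t$ be its purchases in period $t$, let $C^\circ_t$ be their cost, and let $R^\circ$ be its uncovered weight.

Take an element $(\Gamma,s)$ that layers $1,\ldots,j$ leave uncovered. If it does not count toward $R^\circ$, then $\Gamma\subseteq A$ for some $A\in\mathcal A^\circ_t$ with $t\leq s$. In this case $A\notin\mathcal A_{j,t}$, and the element counts toward $X_{j,t}(A)$. Hence
\begin{equation}\label{eq:residual}
R_j\leq R^\circ+\sum_t\ \sum_{A\in\mathcal A^\circ_t\setminus\mathcal A_{j,t}}X_{j,t}(A).
\end{equation}

Next, we bound the estimated gains of the packages in the inner sum. If $A$ belongs to a selected item, then $\hat g_{j,t}(A)\leq\theta_j\price(A)$, since $A$ was not bought. For an unselected item $i$, the differences $\hat g_{j,t}(A)-\theta_j\price(A)$ over any of its packages sum to at most $\pi_i$. Let $S$ be the set of items involved in $\mathcal A^\circ_t$. By the oracle's final certificate, the prizes of the unselected items of $S$ sum to at most $\gamma\theta_jf(S)$. Therefore
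\[
\sum_{A\in\mathcal A^\circ_t\setminus\mathcal A_{j,t}}\hat g_{j,t}(A)\leq\gamma\theta_jf(S)+\theta_j\sum_{A\in\m\mathcal A^\circ_t}\price(A)\leq\gamma\theta_jC^\circ_t.
\]
The family $\mathcal A^\circ_t\setminus\mathcal A_{j,t}$ is $\G_t$-measurable, so we may replace $X_{j,t}$ by $g_{j,t}$ when taking expectations in \eqref{eq:residual}. By Theorem~\ref{thm:reduction}(b) and Lemma~\ref{lem:error},
\[
\E[R_j]\leq\E[R^\circ]+\gamma\theta_j\,\E\Big[\sum_tC^\circ_t\Big]+\E[\mathcal E_j]\leq V+4\gamma\theta_jV+V\leq6\gamma\theta_jV.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
$\E[C_j]\leq7\gamma\lambda V$ for $j=1,\ldots,k$.
\end{lemma}
\begin{proof}
Each adopted plan costs less than $1/\theta_j$ times the prizes of the items that it newly selects. These prizes are the surpluses $\hat g_{j,t}(A)-\theta_j\price(A)$ of the packages bought. Rearranging and summing over periods gives
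\[
\theta_jC_j\leq\sum_t\sum_{A\in\mathcal A_{j,t}}\hat g_{j,t}(A).
\]
An element that layer $j$ covers, and that earlier layers do not, counts toward the gain of exactly one of its purchases, namely the first that contains the element's batch. No other element counts toward these gains. So $\sum_t\sum_{A\in\mathcal A_{j,t}}X_{j,t}(A)=R_{j-1}-R_j$. Since $\mathcal A_{j,t}$ is $\G_t$-measurable, Lemmas~\ref{lem:error} and~\ref{lem:residual} yield
\[
\theta_j\E[C_j]\leq\E[R_{j-1}]+\E[\mathcal E_j]\leq7\gamma\theta_{j-1}V=7\gamma\lambda\theta_jV.\qedhere
\]
\end{proof}

\paragraph{Approximation guarantee.} By subadditivity, the layers together form a covering policy with cost at most $\sum_jC_j$ and uncovered weight $R_k$. We apply Theorem~\ref{thm:reduction}(c) and use $\theta_k=1$ and $\lambda\geq2$. The expected charge of $\LG$ on the class is at most
\[
7\gamma k\lambda V+12\gamma V+4V\leq15\gamma k\lambda V.
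\]
Now let $P$ be any deterministic policy for the whole instance with $Q_{i,[T]}\leq M$. For each class $\mathcal N_\ell$, take $P^*$ to be the restriction of $P$, and let $V_\ell$ be its expected charge in the original cost units. By \eqref{eq:classes}, $\sum_\ell V_\ell\leq3\,\E[\C(P)]$. By subadditivity, the charge of $\LG$ is at most the sum of its charges on the classes. Applying Lemma~\ref{lem:account} to both policies,
\[
\E[F(\LG)]\leq F_0+45\gamma k\lambda\cdot\E[\C(P)]\leq45\gamma k\lambda\cdot\E[F(P)].
\]
Taking the infimum over $P$ gives the guarantee of Theorem~\ref{thm:main}.

\paragraph{Running time.} The function $\Lambda_t(x,\cdot)$ is nondecreasing and $b_t$ is nonincreasing. Each deposit, new position and package endpoint can therefore be found by binary search. One trajectory has $O(N^3T)$ packages and batches, all of which are intervals. Its reference positions, packages and weights thus take $(NT)^{O(1)}\log(2M)$ operations to compute. Each set returned by the pricing oracle contains an item with a positive prize, so step 2(c) makes at most $N+1$ calls.

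Let $\mathcal T_j$ bound the work needed to run the reference policy and layers $1,\ldots,j$ from any state to the end of the horizon. Layer $j$ starts at most $mT$ simulated runs, each of which involves only earlier layers. Hence
\[
\mathcal T_j\leq(mT+1)\big(\mathcal T_{j-1}+(NT)^{O(1)}\log(2M)\big),
\]
and $\mathcal T_k=(NT)^{O(k)}\log(2M)$. There are at most $N$ nonempty classes, which completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:lower}: Forecasts do not suffice}\label{subsec:lower}

\paragraph{Instance construction.} Let $n\geq4$, $N=n^3$, $T=2n$ and $M=n$. For nonempty $S$, set $f(S)=n^2+|S|$. This function is submodular. It is also the tour length when the depot lies at distance $n^2/2$ from a hub, and every retailer is joined to the hub by an edge of length $1/2$. Lead times, purchase costs and holding costs are zero, and there are no signals. The backlog rate is $0$ in odd periods and $n^3$ in even periods.

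The instance is indexed by a set $G$ of $n^2$ items. Demand occurs only in odd periods, independently across periods. In each odd period, one uniformly random item of $G$ has a unit demand. Independently, with probability $1/n^2$, a \emph{shock} gives a unit demand to every item outside $G$.

Whatever $G$ is, the demands of each item in odd periods are i.i.d.\ Bernoulli variables with mean $1/n^2$. The answers of the forecast oracle are therefore the same functions of the observed demands for all $G$.

\paragraph{The optimal policy.} Order $n$ units of each item of $G$ in period $1$, at cost $2n^2$. In the period after the first shock, order $n$ units of every other item, at cost at most $2n^3$. This policy pays no backlog costs. A shock occurs with probability at most $1/n$, so $\opt\leq4n^2$.

\paragraph{Forecast-based policies.} Draw $G$ uniformly at random, and fix the policy's seed. Condition on the event that no shock occurs, which has probability at least $3/4$ and is independent of everything else. Let $i_a$ be the item demanded in period $2a-1$. Let $O_a$ be the set of items ordered by that period, which is determined by $i_1,\ldots,i_{a-1}$. Call the index $a$ \emph{costly} if $|O_a|\geq N/2$ or $i_a\notin O_a$.

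Given $i_1,\ldots,i_{a-1}$, the item $i_a$ differs from all of them with probability at least $1-1/n$. By symmetry, it is then uniform among the items not yet demanded. So $a$ is costly with probability at least $\frac34\cdot\frac{N/2-n}{N}\geq\frac14$.

If $|O_a|\geq N/2$ for some $a$, the policy pays at least $n^3/2$ in setups. Otherwise, every costly index $a$ forces it to pay at least $n^2$ in period $2a$, for an order or for backlog. In both cases, its cost is at least $n^2/2$ times the number of costly indices. Its expected cost is thus at least
\[
\frac34\cdot\frac n4\cdot\frac{n^2}2=\frac{3n^3}{32}.
\]
For some $G$, this is a lower bound on the expected cost, and the approximation factor is at least $3n/128=\Omega(N^{1/3})$.

\section{Concluding Remarks}\label{sec:conclusions}

\paragraph{Polylogarithmic factors in polynomial time.} The running time in Theorem~\ref{thm:main} is exponential in the number of layers. Theorem~\ref{thm:lower} shows that information about the joint demand law is needed, but not that simulations must be deeply nested. Can a polylogarithmic factor be attained with polynomially many calls to the simulator?

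\paragraph{Sharper factors for routing and submodular costs.} Our analysis uses $f$ only through monotonicity, subadditivity and pricing, and in this generality the logarithmic factor cannot be improved. For tours and submodular functions, deterministic instances admit doubly logarithmic factors \citep{bo2020}. Whether uncertainty forces a larger factor for these two classes remains open.

\paragraph{Stock at the depot.} We have assumed that the depot can always supply what is ordered. If it holds limited stock, retailers compete for the same units, and their labels no longer define a covering problem. It would be interesting to combine our reduction with a rule for allocating this stock.

\begin{thebibliography}{99}\small
\bibitem[Adelman(2004)]{adelman2004} D. Adelman. A price-directed approach to stochastic inventory/routing. \emph{Operations Research}, 2004.
\bibitem[Archer et~al.(2011)]{abhk2011} A. Archer, M. Bateni, M. Hajiaghayi, and H. Karloff. Improved approximation algorithms for prize-collecting Steiner tree and TSP. \emph{SIAM Journal on Computing}, 2011.
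\bibitem[Azar and Touitou(2020)]{at2020} Y. Azar and N. Touitou. Beyond tree embeddings: A deterministic framework for network design with deadlines or delay. \emph{FOCS}, 2020.
\bibitem[Berger et~al.(1994)]{brs1994} B. Berger, J. Rompel, and P. Shor. Efficient NC algorithms for set cover with applications to learning and geometry. \emph{Journal of Computer and System Sciences}, 1994.
\bibitem[Bosman and Olver(2020)]{bo2020} T. Bosman and N. Olver. Improved approximation algorithms for inventory management problems. \emph{IPCO}, 2020.
\bibitem[Charikar et~al.(1999)]{charikar1999} M. Charikar, C. Chekuri, T. Cheung, Z. Dai, A. Goel, S. Guha, and M. Li. Approximation algorithms for directed Steiner problems. \emph{Journal of Algorithms}, 1999.
\bibitem[Chen and Goldberg(2018)]{cg2018} Y. Chen and D. Goldberg. Beating the curse of dimensionality in options pricing and optimal stopping. arXiv:1807.02227, 2018.
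\bibitem[Cheung et~al.(2016)]{cels2016} M. Cheung, A. Elmachtoub, R. Levi, and D. Shmoys. The submodular joint replenishment problem. \emph{Mathematical Programming}, 2016.
\bibitem[Chv\'atal(1979)]{chvatal1979} V. Chv\'atal. A greedy heuristic for the set-covering problem. \emph{Mathematics of Operations Research}, 1979.
\bibitem[Coelho et~al.(2014)]{ccl2014} L. Coelho, J.-F. Cordeau, and G. Laporte. Thirty years of inventory routing. \emph{Transportation Science}, 2014.
\bibitem[Dinur and Steurer(2014)]{ds2014} I. Dinur and D. Steurer. Analytical approach to parallel repetition. \emph{STOC}, 2014.
\bibitem[Federgruen and Zipkin(1984)]{fz1984} A. Federgruen and P. Zipkin. A combined vehicle routing and inventory allocation problem. \emph{Operations Research}, 1984.
\bibitem[Goemans and Williamson(1995)]{gw1995} M. Goemans and D. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM Journal on Computing}, 1995.
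\bibitem[Haimovich and Rinnooy~Kan(1985)]{hr1985} M. Haimovich and A. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. \emph{Mathematics of Operations Research}, 1985.
\bibitem[Hu(2026)]{hu2026} M. Hu. A $5/2$ guarantee for echelon stock $(s,S)$ policies in one-warehouse multi-retailer systems. arXiv:2611.22468, 2026.
\bibitem[Kleywegt et~al.(2004)]{kns2004} A. Kleywegt, V. Nori, and M. Savelsbergh. Dynamic programming approximations for a stochastic inventory routing problem. \emph{Transportation Science}, 2004.
\bibitem[Le et~al.(2023)]{lux2023} N. M. Le, S. W. Umboh, and N. Xie. The power of clairvoyance for multi-level aggregation and set cover with delay. \emph{SODA}, 2023.
\bibitem[Levi et~al.(2007)]{lprs2007} R. Levi, M. P\'al, R. Roundy, and D. Shmoys. Approximation algorithms for stochastic inventory control models. \emph{Mathematics of Operations Research}, 2007.
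\bibitem[Levi et~al.(2026)]{lpz2026} R. Levi, G. Perakis, and E. Zhang. Approximation algorithms for inventory problems with decomposable submodular ordering costs. arXiv:2607.21858, 2026.
\bibitem[Levi and Shi(2013)]{ls2013} R. Levi and C. Shi. Approximation algorithms for the stochastic lot-sizing problem with order lead times. \emph{Operations Research}, 2013.
\bibitem[Ma and Tzamos(2023)]{mt2023} M. Ma and C. Tzamos. Buying information for stochastic optimization. \emph{ICML}, 2023.
\bibitem[Nagarajan and Shi(2016)]{ns2016} V. Nagarajan and C. Shi. Approximation algorithms for inventory problems with submodular or routing costs. \emph{Mathematical Programming}, 2016.
\bibitem[Schrijver(2000)]{schrijver2000} A. Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. \emph{Journal of Combinatorial Theory, Series B}, 2000.
\bibitem[Segev(2026)]{segev2026} D. Segev. Improved approximation guarantees for periodic-review stochastic inventory control. arXiv preprint, October 2026.
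\bibitem[Swamy and Shmoys(2012)]{ss2012} C. Swamy and D. Shmoys. Sampling-based approximation algorithms for multistage stochastic optimization. \emph{SIAM Journal on Computing}, 2012.
\end{thebibliography}

\appendix
\section{Pricing Oracles}\label{app:oracles}

\paragraph{Inventory routing.} Tour length is monotone and subadditive by the triangle inequality. For a tree $\Theta$ that contains the depot, let $d(\Theta)$ be its length, and let $\overline\Theta$ be the set of retailers that it misses. Given prizes $\pi'$, the prize-collecting Steiner tree algorithm of \citet{gw1995} finds in polynomial time such a tree $\Theta$ with
\[
d(\Theta)+2\pi'(\overline\Theta)\leq2\big(d(\Theta')+\pi'(\overline{\Theta'})\big)
\]
for every tree $\Theta'$ that contains the depot. See \citet{abhk2011} for this form of the guarantee. Taking $\pi'=\pi/4$ and subtracting half the total prize from both sides gives
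\[
d(\Theta)-\pi(\Theta)/2\leq2d(\Theta')-\pi(\Theta')/2.
\]
If the left side is negative, doubling $\Theta$ yields a tour of length less than $\pi(\Theta)$, which we return. Otherwise, $\pi(\Theta')\leq4d(\Theta')$ for every $\Theta'$. A tour through $S$ contains a tree that spans $S$ and the depot, so $\pi(S)\leq4f(S)$ for all $S$.

\paragraph{Submodular costs.} A nonnegative submodular function is subadditive. We minimize the submodular function $f(S)-\pi(S)$ in strongly polynomial time \citep{schrijver2000}. A negative minimum gives a set to return, and otherwise $\pi(S)\leq f(S)$ for all $S$.

\paragraph{Multiple suppliers.} If $\sum_i[\pi_i-a_{ij}]^+>a_j$ for some supplier $j$, we return $\{i:\pi_i>a_{ij}\}$, sourced from $j$. Otherwise, $\pi(S)\leq a_j+\sum_{i\in S}a_{ij}$ for all $j$ and $S$. Summing over the suppliers of an optimal plan gives $\pi(S)\leq f(S)$.

\section{Extensions: Vehicle Capacities and Storage Limits}\label{app:extensions}

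\paragraph{Vehicle capacities.} Suppose that each trip carries at most $\nu$ units, where $\nu$ is a positive integer. The number of trips is unlimited, and deliveries may be split. We use the tour partitioning argument of \citet{hr1985}. Let $d_i$ be the distance from the depot to retailer $i$, and run $\LG$ on the uncapacitated instance in which $c_i$ is raised by $2d_i/\nu$.

Any feasible family of trips in period $t$ has total length at least $f(S_t)$. Its length is also at least $\sum_i2d_iQ_{i,t}/\nu$, because each trip is at least twice as long as the distance to its farthest stop. The optimum of the modified instance is therefore at most twice the capacitated optimum.

Conversely, list the units that $\LG$ delivers in the order of its tours. Return to the depot after every $\nu$th unit, starting at a uniformly random offset. Each unit of item $i$ causes a detour of length $2d_i$ with probability $1/\nu$, and the raised purchase cost pays for this in expectation. Theorem~\ref{thm:main} thus holds with its factor doubled.

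\paragraph{Storage limits.} Suppose that all policies must satisfy $Q_{i,[t]}\leq M_{i,t}$, where $M_{i,t}\leq M$ is an $\Hist_t$-measurable nonnegative integer that is nondecreasing in $t$. For example, $M_{i,t}=\min\{M,\omega_i+D_{i,[t-1]}\}$ caps the inventory position of retailer $i$ at $\omega_i$.

We restrict $q$ and $x'$ in the reference step, as well as the advance packages, to labels at most $M_{i,t}$. Every label that we acquire by period $t$ is then at most $M_{i,t}$, so our policy is feasible. Implication \eqref{eq:top} holds with $M_{i,t}$ in place of $M$. The proofs use the upper limit only through this implication and the inequality $q^*_{i,t}\leq M_{i,t}$, so Theorem~\ref{thm:main} holds unchanged.

\end{document}
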